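\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\DZ}{\mathcal{DZ}}
\newcommand{\DE}{\mathcal{DE}}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\GL}{{\rm GL}_2}
\newcommand{\ex}{{\rm ex}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem*{cor}{Corollary}

\title{Double Eisenstein series, their linear relations, and modular forms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

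\begin{document}
\maketitle

\begin{abstract}
For every level $N$ and every weight $k\ge4$, we compute the dimension of the space of double Eisenstein series and determine the modular forms in it. All linear relations follow from the double shuffle relations and from identities among modular forms. We also prove linear independence results in arbitrary depth.
\end{abstract}

\section{Introduction}

Gangl, Kaneko and Zagier \cite{gkz} used double Eisenstein series to explain why cusp forms on $\SL(\Z)$ produce relations among double zeta values. Kaneko and Tasaka \cite{kt} carried this theory over to level $2$. Their main result \cite[Theorem 5]{kt} concerns the series $G^{\mathbf{oo}}_{r,k-r}$ with $r$ and $k$ even. These $k/2-1$ series are linearly independent over $\Q$, and their span contains one Eisenstein series and the rational cusp forms on $\Gamma_0(2)$. Later, Yuan and Zhao \cite{yz} proved the double shuffle relations in every level, Kanno \cite{kanno} treated higher depth, and Hirose \cite{hirose} related a formal double zeta space of level $N$ to period polynomials. Kina \cite{kina} proved an analogue of the theorem of Kaneko and Tasaka for a family of $k-1$ series of level $4$.

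Here we consider the complex span $\DE_k(N)$ of all single and double Eisenstein series of level $N$ and weight $k\ge4$, with no parity condition. We show (Theorem~\ref{main}) that
\[ \dim\DE_k(N)=\frac{(k-1)N^2+\varepsilon_kN}{2}-\sum_{M\mid N,\ M<N}\dim M_k^-(M), \]
where $\varepsilon_k$ is $1$ for even $k$ and $2$ for odd $k$, and $M_k^-(M)$ is the sum of $S_k(\Gamma_1(M))$ and an explicit space of Eisenstein series. We also find all modular forms in $\DE_k(N)$. The span of the series of pure level $N$ already contains $S_k(\Gamma_1(N))$. If $N$ is a prime power, these series satisfy only the double shuffle relations. In general, their additional relations are counted by zeros of imprimitive Dirichlet $L$-functions at $0$. Finally, we extend both halves of the theorem of Kaneko and Tasaka to arbitrary depth (Theorem~\ref{higher}). We do not treat weights below $4$, and we do not determine all relations in depth three or more.

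In \cite{kt} the non-modular part of a series is detected by the imaginary parts of its Fourier coefficients. We instead compare two orderings of the lattice at every cusp (Theorem~\ref{crit}). Changing the ordering is an idea of Bachmann \cite{ba}. In level one it was used by Bachmann and Kanno \cite{bk} to prove the grading by weight, and by Yu \cite{yu} to obtain modularity criteria. We need it in all levels and also for divergent indices. On the modular side, the closest earlier results are those of Borisov and Gunnells \cite{bg}, who showed that products of two Eisenstein series span the cusp forms on $\Gamma_1(N)$ modulo Eisenstein series, and of Khuri-Makdisi and Raji \cite{kr}, who related such products to periods.

\section{The double zeta values of level $N$}

Put $A_N=N^{-1}\Z/\Z$ and $e(z)=e^{2\pi iz}$. For $a,b\in\Q/\Z$ and $r,s\ge1$, the sums
\[ \sum_{T>n>0}n^{-r},\qquad \sum_{T>n>n'>0}n^{-r}n'^{-s}\qquad(n\in a+\Z,\ n'\in b+\Z) \]
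are polynomials in $\log T$ up to $O(T^{-1/2})$. Let $\zeta^a_r$ and $\zeta^{a,b}_{r,s}$ be the constant terms of these polynomials.

We combine a residue and a variable into one symbol, $x=(a,X)$ or $y=(b,Y)$, and add such symbols componentwise. Generating series are always written as
\[ f(x)=\sum_{r\ge1}f^a_rX^{r-1},\qquad F(x,y)=\sum_{r,s\ge1}F^{a,b}_{r,s}X^{r-1}Y^{s-1}, \]
and these terms have weights $r$ and $r+s$. The words even and odd refer to $x\mapsto -x=(-a,-X)$. We put $\Delta f(x,y)=\delta_{a,b}(f(x)-f(y))/(X-Y)$. The following double shuffle relations are well known; see \cite{yz}.

\begin{prop}\label{dsz}
In weights at least $3$,
\[ \zeta(x)\zeta(y)=\zeta(x,y)+\zeta(y,x)+\Delta\zeta(x,y)=\zeta(x+y,y)+\zeta(x+y,x). \]
\end{prop}

\begin{proof}
Split the sum of $(n-X)^{-1}(n'-Y)^{-1}$ over $0<n,n'<T$ according to the sign of $n-n'$. This gives the first equality. In weights at least $3$, the terms with $n+n'\ge T$ contribute $O(T^{-1}\log T)$. Applying $\frac1{uv}=\frac1{(u+v)v}+\frac1{(u+v)u}$ to the other terms gives the second expression.
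\end{proof}

Assume $k\ge4$. The formal double zeta space $\DZ_k(N)$ of \cite{yz}, taken over $\C$, has generators $Z^a_k$ and $Z^{a,b}_{r,s}$ ($a,b\in A_N$, $r+s=k$) and relations
\begin{equation}\label{ds}
Z(x,y)+Z(y,x)+\Delta Z(x,y)=Z(x+y,y)+Z(x+y,x).
\end{equation}
Let $P(x,y)$ be the common value of the two sides. The relations preserve the group generated by the superscripts. Hence $\DZ_k(N)=\bigoplus_{M\mid N}\DZ^0_k(M)$, where $\DZ_k^0(M)$ is spanned by the symbols of \emph{pure level} $M$, whose superscripts generate $A_M$. A superscript $0$ on any of the spaces below denotes its pure part.

Put
\[ Q(x,y)=P(x,y)-P(-x,y)-P(x,-y)+P(-x,-y). \]
Let $\ZZ$ be the span of the $Z_k^a$, let $\ZZ^+$ be the span of the $Z^a_k+(-1)^kZ_k^{-a}$, and let $\PP$ be the span of $\ZZ^+$ and the $Q^{a,b}_{r,s}$. The involution $Z(x,y)\mapsto Z(-x,-y)$, $Z(x)\mapsto -Z(-x)$ preserves \eqref{ds} and fixes $\PP$ pointwise. So $\PP\cap\ZZ=\ZZ^+$.

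Let $V$ be the space of all $F(x,y)$ of weight $k$ with complex coefficients and $a,b\in A_N$. The group $\GL(\Z)$ acts on it by linear substitution in $(x,y)$. We call $F\in V$ a \emph{solution} if
\[ F(x,y)+F(y,x)=F(x+y,y)+F(x+y,x), \]
and then write $P_F$ for the common value. Solutions are the linear forms $\xi\mapsto\langle\xi,F\rangle$ on $\DZ_k(N)/\ZZ$. If $K\in V$ is even in $y$, substitution shows that
\begin{equation}\label{sharp}
K^\sharp(x,y)=K(x,y)+K(y,x-y)-K(x,x-y)
\end{equation}
is a solution, with $P_{K^\sharp}=K(x,y)+K(y,x)$. Finally, the space of odd period polynomials is
\[ W=\{R\in V\mid R(x,y)=R(y,x)=-R(-x,y)=R(x+y,y)+R(x+y,x)\}. \]

\begin{thm}\label{formal}
Let $J_2(N)=N^2\prod_{p\mid N}(1-p^{-2})$, and let $\varphi$ be Euler's function.

1) $\dim\DZ_k^0(N)=\frac12\bigl((k-1)J_2(N)+\varepsilon_k\varphi(N)\bigr)$ and $\dim\DZ_k(N)=\frac12\bigl((k-1)N^2+\varepsilon_kN\bigr)$.

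2) $\DZ_k(N)$ is spanned by $\ZZ$, the $Z^{a,b}_{r,s}$ with $r,s\ge2$, and the $P^{a,b}_{1,k-1}$.

3) If $\langle\xi,K^\sharp\rangle=0$ for all $K\in V$ that are even in $y$, then $\xi\in\PP+\ZZ$.

4) Evaluation on $Q(x,y)$ identifies the dual of $\PP/\ZZ^+$ with $W$.
\end{thm}

\begin{proof}
The arguments are of the kind used in \cite{gkz,hirose}. Note that $V$ has no non-zero $\SL(\Z)$-invariant linear form. Indeed, $\Gamma(N)$ acts on each component $(a,b)$ by the non-trivial irreducible representation ${\rm Sym}^{k-2}$.

1) Consider the map $F\mapsto F(x,y)+F(y,x)-F(x+y,y)-F(x+y,x)$. A symmetric linear form that kills its image is invariant under $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x+y,y)$, and so is zero. The image therefore consists of all symmetric elements. Hence $\dim\DZ^0_k(N)$ is $\varphi(N)$ plus the dimension of the antisymmetric part of $V^0$. We have $\dim V^0=(k-1)J_2(N)$, and the trace of $(x,y)\mapsto(y,x)$ on $V^0$ is $\varphi(N)$ for even $k$ and $0$ for odd $k$. This gives the first formula, and summing over divisors gives the second.

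2) A solution that vanishes on these elements has $P_F=0$ and the form $F=u^{a,b}X^{k-2}+v^{a,b}Y^{k-2}$. The polynomials $X^{k-2}$, $Y^{k-2}$, $(X+Y)^{k-2}$ are independent, so $F(x+y,y)+F(x+y,x)=0$ gives $v=0$. Then $F(x,y)+F(y,x)=0$ gives $u=0$.

3) We must show that a solution $F$ vanishing on $\PP$ is of the form $K^\sharp$. The symmetric element $P_F$ has no component that is odd in both variables. So it equals $K(x,y)+K(y,x)$ with $K$ even in $y$, and after subtracting $K^\sharp$ we may assume $P_F=0$. This means that $F\circ\gamma=\det(\gamma)F$ for all $\gamma$ in the dihedral group $\mathfrak D$ of order $12$ generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,x-y)$. Note that $-1\in\mathfrak D$.

If $K$ is antisymmetric and even in both variables, then $K^\sharp=\frac14\sum_{\gamma\in\mathfrak D}\det(\gamma)K\circ\gamma$. Suppose that $F$ is not of this form. Then there is a linear form $\ell\ne0$ on $V$ that transforms by $\det$ under $\mathfrak D$ and kills all these $K$. It also kills the symmetric elements and those that change sign under $-1$. So it kills every element that is even in $y$, and therefore changes sign under $(x,y)\mapsto(x,-y)$. This reflection and $\mathfrak D$ generate $\GL(\Z)$. Thus $\ell$ is $\SL(\Z)$-invariant, a contradiction.

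4) A linear form on $\PP/\ZZ^+$ is determined by its value $R$ on $Q$, and it extends to a solution $F$. We may assume $F(-x,-y)=F(x,y)$, so that $R=2P_F(x,y)-2P_F(x,-y)$. For $x+y+z=0$ we have
\[ P_F(x,y)=F(z,-y)+F(-z,x),\qquad P_F(x,-y)=F(y,-x)+F(-x,y). \]
These have the same sum over the cyclic permutations of $x,y,z$. Hence $R(x,y)+R(y,z)+R(z,x)=0$. Since $R$ is symmetric and odd in each variable, $R\in W$. Conversely, for $R\in W$ the element $F=\frac13(R(x,y)+R(x-y,y))$ is a solution with $P_F=R$, and its value on $Q$ is $4R$.
\end{proof}

\section{The double Eisenstein series of level $N$}
\subsection{Definition and the double shuffle relations}

For $\eta=\pm$, order $\Q^2$ by declaring $(m,n)>_\eta0$ if $m>0$, or if $m=0$ and $\eta n>0$. For $\beta_i\in(\Q/\Z)^2$, $k_i\ge2$ and $\tau$ in the upper half-plane, put
\begin{equation}\label{lattice}
\GG^{\beta_1,\dots,\beta_l}_{k_1,\dots,k_l;\eta}(\tau)=\lim_{T\to\infty}\sum_{\substack{p_1>_\eta\cdots>_\eta p_l>_\eta0,\ m_1<T\\ p_i=(m_i,n_i)\in\beta_i+\Z^2}}\ \prod_{i=1}^l(m_i\tau+n_i)^{-k_i}.
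\end{equation}
We omit $\eta$ when it is $+$, and we identify $a\in\Q/\Z$ with $(0,a)$. Up to a power of $N$, the series of level $N$ in \cite{yz} are those with $\eta=+$ and superscripts in $A_N$. The other series will describe them at the other cusps.

Let $\Phi(z)=\pi\cot\pi z+\pi i$, which equals $-2\pi i\sum_{u>0}e(uz)$ for $\im z>0$. Write $\beta=(\beta',\beta'')$. For $x=(\beta_1,X)$ and $y=(\beta_2,Y)$ put
\[ g(x)=\sum_{m_1>0}\Phi(m_1\tau+\beta_1''-X),\quad g(x,y)=\sum_{m_1>m_2>0}\Phi(m_1\tau+\beta_1''-X)\Phi(m_2\tau+\beta_2''-Y), \]
where $m_i\in\beta_i'+\Z$. Let $\zeta_+(\beta,X)$ be $\zeta(\beta'',X)$ if $\beta'=0$ and $0$ otherwise, and let $\zeta_-(x)=-\zeta_+(-x)$. The Fourier expansions are found as in \cite{gkz,kt,yz}.

\begin{prop}\label{fourier}
For $r,s\ge2$, the series $\GG^{\beta_1}_{r;\eta}$ is the coefficient of $X^{r-1}$ in $\zeta_\eta(x)+g(x)$. Apart from the constant given by the terms with $m_1=m_2=0$, the series $\GG^{\beta_1,\beta_2}_{r,s;\eta}$ is the coefficient of $X^{r-1}Y^{s-1}$ in
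\[ g(x,y)+g(x)\zeta_\eta(y)+\zeta_\eta(x-y)\bigl(g(y)-g(x)\bigr). \]
\end{prop}

\begin{proof}
Only the terms with $m_1=m_2>0$ need comment. With $\lambda_i=m_i\tau+n_i$, we have
\[ \frac1{(\lambda_1-X)(\lambda_2-Y)}=\frac1{n_1-n_2-(X-Y)}\Bigl(\frac1{\lambda_2-Y}-\frac1{\lambda_1-X}\Bigr). \]
Summing first with $n_1-n_2$ fixed gives the last term.
\end{proof}

We now take $a,b\in A_N$ and extend the definition to all indices, with correction terms modelled on \cite{gkz,kt}.

\begin{dfn}
Put $G(x)=\zeta(x)+g(x)$, $\overline G(x)=\sum_{r\ge1}\frac{\pi i}{r}\frac{dG^a_r}{d\tau}X^{r-1}$, and
\begin{align*}
G(x,y)={}&\zeta(x,y)+g(x,y)+g(x)\zeta(y)+\zeta(x-y)\bigl(g(y)-g(x)\bigr)\\
&+\pi i\,g(x)+(X-Y)\overline G(y)+X\overline G(x).
\end{align*}
Let $\DE_k(N)$ be the complex span of the $G_k^a$ and $G^{a,b}_{r,s}$ with $a,b\in A_N$ and $r+s=k$.
\end{dfn}

For $r,s\ge2$ we have $G^{a,b}_{r,s}=\GG^{a,b}_{r,s}+\delta_{r,2}\overline G{}^b_s$. For these indices, $(4\pi i)^{-k}G^{1/2,1/2}_{r,s}$ is the series $G^{\mathbf{oo}}_{r,s}$ of \cite{kt}. The next theorem is essentially that of Yuan and Zhao \cite{yz}; we check it for our normalization.

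\begin{thm}\label{dsg}
In weights at least $3$,
\begin{align*}
G(x)G(y)+X\overline G(y)+Y\overline G(x)&=G(x,y)+G(y,x)+\Delta G(x,y)\\
&=G(x+y,y)+G(x+y,x).
\end{align*}
\end{thm}

\begin{proof}
We have $\pi\cot\pi(a-X)=\zeta(x)-\zeta(-x)-\delta_{a,0}/X$ and
\[ \Phi(z)\Phi(w)=\pi\cot\pi(z-w)\,(\Phi(w)-\Phi(z))+\pi i(\Phi(z)+\Phi(w)). \]
Applying this to the terms of $g(x)g(y)$ with $m_1=m_2$ gives
\begin{align*}
g(x)g(y)={}&g(x,y)+g(y,x)+\Delta g(x,y)+\pi i(g(x)+g(y))\\
&+(\zeta(x-y)-\zeta(y-x))(g(y)-g(x)).
\end{align*}
Next write $g(x)=-2\pi i\sum_{u,m>0}e(u(m\tau+a-X))$, and split $g(x)g(y)$ according to the sign of $u_1-u_2$. This gives
\[ g(x)g(y)=g(x+y,y)+g(x+y,x)-2\pi i\sum_{m>0}(m-1)\Phi(m\tau+a+b-X-Y). \]
Up to a term independent of $X$ and $Y$, the last term is $2\pi i\,g(x+y)+2(X+Y)\overline G(x+y)$. Now insert Definition~1 into the assertion, and use these two identities and Proposition~\ref{dsz}.
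\end{proof}

Thus $Z\mapsto G$ defines a surjection $\rho:\DZ_k(N)\to\DE_k(N)$. With $E^a_r=G^a_r+(-1)^rG^{-a}_r$, we have
\begin{equation}\label{rhoQ}
\rho(Q^{a,b}_{r,s})=E^a_rE^b_s+\delta_{r,2}\frac{2\pi i}{s}\frac{dE^b_s}{d\tau}+\delta_{s,2}\frac{2\pi i}{r}\frac{dE^a_r}{d\tau}.
\end{equation}
We recall Hecke's theory (\cite[Chapter 4]{ds}, \cite[\S7.2]{miyake}). Put $v=\im\tau$. The series
\[ E^a_r(\tau,t)=v^t\sum_{0\ne\lambda\in\Z\tau+\Z+a}\lambda^{-r}|\lambda|^{-2t} \]
has weight $r$ on $\Gamma_1(N)$. It continues to an entire function of $t$, of moderate growth at the cusps, and its value at $t=0$ is $E^a_r-\delta_{r,2}\pi/v$. The right side of \eqref{rhoQ} does not change if we replace each $E_h$ by $E_h(\tau,0)$ and $d/d\tau$ by the Maass operator $\partial_\tau+h/(2iv)$. Hence $\rho(\PP)\subset M_k(\Gamma_1(N))$. The converse also holds.

\begin{thm}\label{crit}
Let $\xi\in\DZ_k(N)$. If $\rho(\xi)$ is a modular form of weight $k$ on some congruence subgroup, then $\xi\in\PP$. In particular $\ker\rho\subset\PP$.
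\end{thm}

So every linear relation among double Eisenstein series of weight $k$ follows from the double shuffle relations and a linear relation among the modular forms \eqref{rhoQ} and $E_k^a$. We prove Theorem~\ref{crit} in \S\ref{proof}.

\subsection{Double Eisenstein series and period polynomials}

For $F\in M_k(\Gamma_1(N))$, let $F[c,d]$ be the constant term of $F|_k\sigma$, where $\sigma\in\SL(\Z)$ has bottom row $(c,d)$. By Hecke's theory, the following functions form a basis of the space of all $F[c,d]$. Take $M\mid N$ and characters $\chi$ modulo $N/M$ and $\psi$ modulo $M$ with $\chi(-1)\psi(-1)=(-1)^k$. The corresponding function is $\chi(c/M)\psi(d)$ if $\gcd(c,N)=M$, and $0$ otherwise. Let $\TT_k(N)$ be the set of these triples $(M,\chi,\psi)$ with $\chi$ odd, and put
\[ M_k^-(N)=\{F\in M_k(\Gamma_1(N))\mid F[-c,d]=-F[c,d]\}. \]
Then $\dim M_k^-(N)=\dim S_k(\Gamma_1(N))+\#\TT_k(N)$. Put also
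\[ \ex_k(N)=\#\{(M,\chi,\psi)\in\TT_k(N)\mid L(0,\chi)=0\}. \]
Here $\chi$ may be imprimitive. If it is induced by the primitive character $\chi_0$, then $L(0,\chi)=0$ exactly when $\chi_0(p)=1$ for some prime $p\mid N/M$.

Let $\EE_k(N)=\rho(\ZZ^+)$ be the span of the $E^a_k$ with $a\in A_N$. Let $\saw{z}$ be the periodic function equal to $z-\frac12$ for $0<z<1$ and to $0$ for $z=0$. The constant terms of the Eisenstein series (of their holomorphic parts, if $r=2$) are
\begin{equation}\label{const}
E^a_r[c,d]=\delta_{ac,0}\bigl(\zeta_r^{ad}+(-1)^r\zeta_r^{-ad}\bigr)+2\pi i\,\delta_{r,1}\saw{ac}.
\end{equation}

\begin{lem}\label{det}
Let $r\ge2$. The matrix $(\zeta^{ad}_r)$, with $a$ of order $M$ and $d\in(\Z/M)^\times$, is invertible. The functions $E^a_r[c,d]$ with $a$ of order $M$ span all functions that vanish for $M\nmid c$ and are given for $M\mid c$ by a function of $d\bmod M$ of parity $(-1)^r$.
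\end{lem}

\begin{proof}
Up to sign, the determinant is the group determinant $\prod_{\psi\bmod M}M^rL(r,\psi)\ne0$. The second assertion then follows from \eqref{const}.
\end{proof}

We regard $f\in S_k(\Gamma_1(N))$ as the function $f\binom{z_1}{z_2}=z_2^{-k}f(z_1/z_2)$. Suppose that $a,b$ generate $A_N$. Choose $\gamma\in\SL(\Z)$ with second column congruent to $\binom{Na}{Nb}$ modulo $N$, and put $B=\gamma\,{\rm diag}(1,1/N)$. The function $f_{a,b}(z)=f\bigl(B^{-1}\binom z1\bigr)$ does not depend on $\gamma$. Define
\[ r_f(x,y)=\int_0^{i\infty}f_{a,b}(z)(X-zY)^{k-2}dz,\qquad r_f^-(x,y)=r_f(x,y)-r_f(-x,y). \]
Let $C\subset W^0$ be the space of coboundaries $\kappa(a,b)Y^{k-2}+\kappa(b,a)X^{k-2}$, where
\[ \kappa(a,b)=\kappa(a+b,b)=-\kappa(-a,b)=(-1)^{k-1}\kappa(a,-b). \]
If $b$ has order $M$, then $a,b$ generate $A_N$ exactly when $Ma$ has order $N/M$, and $\kappa$ depends only on $Ma$ and $b$. So $\dim C=\#\TT_k(N)$.

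We use the Eichler--Shimura theorem in the form of \cite[Theorem 2.1]{pp}, applied to the forms $f(z/N)$ on $\Gamma^1(N)$. It states that $f\mapsto r_f^-$ induces an isomorphism
\begin{equation}\label{es}
S_k(\Gamma_1(N))\simeq W^0/C.\qquad\text{In particular,}\quad\dim W^0=\dim M_k^-(N).
\end{equation}

Let $\LL=\sum_{n\ge1}n^{1-k}T_n$, where the $T_n$ are the Hecke operators on $S_k(\Gamma_1(N))$. The Fourier coefficients satisfy $a_m(T_nf)=a_n(T_mf)$, so Deligne's bound gives $\|T_n\|=O(n^{(k-1)/2+\epsilon})$. As $k\ge4$, the series and its Euler product converge absolutely, and $\LL$ is invertible.

The following is a version of Rankin's identity; compare \cite{kz,kr}. Grouping the terms by a determinant, as in the proof, is a device used in \cite{do}.

\begin{thm}\label{rankin}
There is a constant $c_{k,N}\ne0$ such that, for $a,b$ generating $A_N$ and $f\in S_k(\Gamma_1(N))$, the Petersson products satisfy
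\[ \sum_{r+s=k}\bigl(\rho(Q^{a,b}_{r,s}),f\bigr)X^{r-1}Y^{s-1}=c_{k,N}\,\overline{r^-_{\LL f}(x,y)}. \]
Here the bar conjugates the coefficients.
\end{thm}

\begin{proof}
The image of the Maass operator is orthogonal to $f$. So we need the value at $t=0$ of $\bigl(E^a_r(\cdot,t)E^b_s(\cdot,t),f\bigr)$. For large real $t$, the product of the two series is the absolutely convergent sum of $v^{2t}\lambda^{-r}\mu^{-s}|\lambda\mu|^{-2t}$ over the vectors $\binom\lambda\mu=B\delta\binom\tau1$ with $\lambda\mu\neq0$. Here $\delta$ runs over the integral matrices with bottom row congruent to $(0,1)$ modulo $N$.

If $\det\delta=0$, then $\lambda$ and $\mu$ are rational multiples of one primitive lattice vector. These terms add up to a combination of real analytic Eisenstein series, which is orthogonal to $f$.

For $\det\delta=n>0$, unfold the integral by the right action of $\Gamma_1(N)$ on $\delta$, and substitute $z=\lambda/\mu$. We have
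\[ \im z=\frac{nv}{N|\mu|^2},\qquad f(\tau)=\mu^{-k}f\Bigl(\delta^{-1}B^{-1}\binom z1\Bigr). \]
The matrices $n\delta^{-1}$ are those defining $T_n$, so the sum of $f\circ\delta^{-1}$ over the cosets is $nT_nf$. Put $h=\sum_n n^{1-k-2t}T_nf$. Up to the factor $N^{k+2t}\,\#(\Gamma_1(N)\cap\{\pm1\})$, the positive determinants contribute
\[ \int z^{-r}|z|^{-2t}\,\overline{h_{a,b}(z)}\,(\im z)^{k-2+2t}\,dA(z)
=\overline{\int_0^{i\infty}h_{a,b}(z)z^{s-1}dz}\ \int_0^\pi e^{i(s-r)\theta}\sin^{k-2+2t}\theta\,d\theta. \]
The left side is an integral over the upper half-plane with respect to area. To obtain the right side, use polar coordinates and rotate each ray to the imaginary axis.

The right side is analytic for $t\ge0$. At $t=0$ we have $h=\LL f$, and the last integral is $\pi(2i)^{2-k}(-1)^{s-1}\binom{k-2}{s-1}$. This gives the term $r_{\LL f}(x,y)$. Replacing $\lambda$ by $-\lambda$ shows that the negative determinants give $-r_{\LL f}(-x,y)$.
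\end{proof}

We can now prove the main theorem. Put $\DE^0_k(N)=\rho(\DZ^0_k(N))$.

\begin{thm}\label{main}
Let $N\ge1$ and $k\ge4$.

1) The modular forms of weight $k$ on congruence subgroups that lie in $\DE_k(N)$ are exactly the elements of $M_k^-(N)\oplus\EE_k(N)$.

2) We have
\[ \dim\DE_k(N)=\frac{(k-1)N^2+\varepsilon_kN}{2}-\sum_{M\mid N,\ M<N}\dim M_k^-(M). \]

3) The pure part $\DE_k^0(N)$ contains $S_k(\Gamma_1(N))$, and
\[ \dim\DE^0_k(N)=\frac{(k-1)J_2(N)+\varepsilon_k\varphi(N)}{2}-\ex_k(N). \]
Thus the double shuffle relations give all linear relations in pure level $N$ if and only if $\ex_k(N)=0$. This holds whenever $N$ is $1$ or a prime power.
\end{thm}

\begin{proof}
For $h\ge1$, the $n$-th Fourier coefficient of $g^a_h$ is $\sum_{u\mid n}u^{h-1}e(ua)$ times a non-zero constant depending only on $h$. By M\"obius and Fourier inversion,
\begin{equation}\label{indep}
\text{for fixed $h\ge1$, the functions $1$ and $g^a_h$ $(a\in A_N)$ are linearly independent.}
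\end{equation}
In particular $\rho$ is injective on $\ZZ$.

By \eqref{rhoQ} and \eqref{const}, the constant term $\rho(Q(x,y))[c,d]$ is a sum of two parts. The first vanishes unless $ac=bc=0$, and then depends only on $ad$ and $bd$, with parity $(-1)^k$ in $d$. If $a,b$ generate $A_M$, Lemma~\ref{det} shows that its coefficients are constant terms of elements of $\EE^0_k(M)$. The second part is odd in $c$ and equals
\begin{equation}\label{oddpart}
\kappa(a,b)Y^{k-2}+\kappa(b,a)X^{k-2},\qquad\kappa(a,b)=2\pi i\,\saw{ac}\,E^b_{k-1}[c,d].
\end{equation}
Hence $\rho(\PP)\subset M_k^-(N)\oplus\EE_k(N)$ and $\rho(\PP^0)\subset M_k^-(N)\oplus\EE^0_k(N)$. The sums are direct because the constant terms of $\EE_k(N)$ are even in $c$.

Projecting to the first summand and using Theorem~\ref{formal}\,4), we obtain a map
\[ \bar\rho:W^*\simeq\PP/\ZZ^+\longrightarrow M_k^-(N). \]
Its image lies in $\DE_k(N)$, and $\ker\rho\simeq\ker\bar\rho$ by Theorem~\ref{crit}. The same statements hold for the pure parts.

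In pure level, \eqref{oddpart} is an element of $C$. So $\bar\rho$ maps $(W^0/C)^*$ into $S_k(\Gamma_1(N))$. The spaces $W^0$ and $C$ are stable under conjugation, and $\LL$ is invertible. Theorem~\ref{rankin} and \eqref{es} therefore give an isomorphism
\begin{equation}\label{cusp}
\bar\rho:(W^0/C)^*\xrightarrow{\ \sim\ }S_k(\Gamma_1(N)).
\end{equation}

It remains to find the constant terms of the image of $\bar\rho$. They are spanned by the functions $\saw{ac}E^b_{k-1}[c,d]$. If $b$ has order $M$, this function vanishes unless $M\mid c$. On the stratum $\gcd(c,N)=M$, write $c=Mc'$ and $a'=Ma\in A_{N/M}$, so that the function is $\saw{a'c'}E^b_{k-1}[c,d]$. As $b$ varies, the second factors span the same space as the characters $\psi$ modulo $M$ of parity $(-1)^{k-1}$, by Lemma~\ref{det}. For the first factor we use
\[ \sum_{u\in(\Z/M')^\times}\bar\chi(u)\saw{uc'/M'}=-L(0,\bar\chi)\chi(c')\qquad(\chi\text{ odd modulo }M'). \]

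If $a$ is unrestricted, we may take for $M'$ the conductor of $\chi$, and then the $L$-value is not zero. So we obtain every odd $\chi$ modulo $N/M$. By descending induction on $M$, we obtain every basis function indexed by $\TT_k(N)$. With \eqref{cusp}, this shows that $\bar\rho$ is surjective, and Theorem~\ref{crit} gives 1). By \eqref{es} we have $\dim W=\sum_{M\mid N}\dim M_k^-(M)$. This determines $\dim\ker\rho$, and Theorem~\ref{formal}\,1) gives 2).

If $a,b$ generate $A_N$, then $a'$ runs over the elements of order $N/M$, and we obtain the $\chi$ with $L(0,\chi)\ne0$. On any other stratum $\gcd(c,N)=M_1$ where the function is not zero, we have $b\in A_{M_1}$. Then $M_1a$ has order $N/M_1$, so again only characters with $L(0,\chi)\neq0$ occur. By the same induction, the pure part of $\bar\rho$ has a cokernel of dimension $\ex_k(N)$. By \eqref{es}, its kernel has the same dimension. This and \eqref{cusp} prove 3).
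\end{proof}

\begin{cor}
If $k\ge7$, every cusp form of weight $k$ on $\Gamma_1(N)$ is a linear combination of the absolutely convergent series $\GG^a_k$ and $\GG^{a,b}_{r,s}$ $(r,s\ge3)$ of pure level $N$.
\end{cor}

\begin{proof}
By \eqref{cusp}, it suffices to show that any $R\in W^0$ with $R^{a,b}_{r,s}=0$ for $r,s\ge3$ lies in $C$. Write $R=K(x,y)+K(y,x)$, where $K=\kappa(a,b)Y^{k-2}+\kappa'(a,b)XY^{k-3}$ is odd in both variables. The last equation defining $W$ becomes
\[ \bigl(K(x,y)-K(x+y,y)\bigr)+\bigl(K(y,x)-K(x+y,x)\bigr)=K(x,x+y)+K(y,x+y). \]
The right side is $(X+Y)^{k-3}$ times a linear form. The left side contains neither $X^2Y^{k-4}$ nor $X^3Y^{k-5}$, and this forces the linear form to vanish. The two brackets have no monomial in common, so $K(x+y,y)=K(x,y)$. Iterating $N$ times gives $\kappa'=0$, and hence $R\in C$.
\end{proof}

\noindent{\bf Remark.} For $N=2$ we have $M_k^-(2)=S_k(\Gamma_0(2))$. If $k$ is even, the pure space has dimension $3k/2-1$, and its modular forms are exactly those found in the $(k/2-1)$-dimensional subspace of \cite{kt}. The double shuffle relations do not suffice in every pure level: $\ex_k(14)=1$ for odd $k$, because $2$ is a square modulo $7$.

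\subsection{Proof of Theorem~\ref{crit}}\label{proof}

Fix a class in $\SL(\Z/N)$ and a sign $\eta$. Choose a lift $\sigma\in\SL(\Z)$ whose bottom row $(c,d)$ has $\eta c<0$, and put
\[ \sigma_j^\eta=\sigma\begin{pmatrix}1&-\eta Nj\\0&1\end{pmatrix}\qquad(j\ge1). \]
This matrix has bottom row $(c,d_j)$ with $d_j=d+N|c|j$. For $\alpha\in A_N^2$, the vector $\alpha\sigma$ depends only on the class. We let $j\to\infty$. For level one, compare the first lemma with \cite{bk}.

\begin{lem}\label{limit}
Let $\alpha_i\in A_N^2$, $k_i\ge2$ and $h=\sum k_i$. Then, locally uniformly in $\tau$,
\[ \GG^{\alpha_1,\dots,\alpha_l}_{k_1,\dots,k_l}\big|_h\sigma_j^\eta\longrightarrow\GG^{\alpha_1\sigma,\dots,\alpha_l\sigma}_{k_1,\dots,k_l;\eta}. \]
If $l=1$ and $h\ge3$, the error is $O(1/j)$.
\end{lem}

\begin{proof}
The left side is the sum \eqref{lattice} over $p_i\in\alpha_i\sigma+\Z^2$, with the order transported by $\sigma_j^\eta$. In this order $p=(m,n)$ is positive whenever $\ell_j(p)=m-nc/d_j$ is positive, and the truncation is $\ell_j(p_1)<T$. Write $\lambda=m\tau+n$. Uniformly for large $j$ and for $\tau$ in a compact set,
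\begin{equation}\label{strip}
\sum_{p\ne0,\ t\le\ell_j(p)<t+1}|\lambda|^{-2}=O\bigl(1/(1+t)\bigr)\qquad(t\ge0).
\end{equation}

The sum of $\lambda^{-k_1}$ over a strip $t\le\ell_j(p)\le t'$ with $t\ge T$ is $O(1/T)$, whichever boundary points are counted. To see this, replace each term by the integral over the unit square around $p$, and then replace the union of the squares by the strip. Both steps have error $O(1/T)$. The integral over the strip is zero, since it is zero on each line $\ell_j={\rm const}$.

Now sum first over $p_1$, and use \eqref{strip} for the other points. This shows that the truncations at $T$ and at $T'\in[T,2T]$ differ by $O(T^{-1}\log^{l-1}T)$. So the limit in $T$ is uniform in $j$, and it suffices to treat a fixed irrational $T$.

For fixed $T$, the terms in which some $|n_i|$ exceeds a bound $U$ contribute $O(1/U)$, uniformly in $j$. The other terms lie in a fixed finite set. On this set, for large $j$, the order is $>_\eta$ and the truncation is $m_1<T$. This proves the convergence.

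For $l=1$ and $h\ge3$ the sums converge absolutely. They differ only at points with $m\ne0$ and $|n|\ge|m|d_j/|c|$, which gives the error term.
\end{proof}

In weight one there is a divergent constant. For the transformation law behind this in level one, see \cite{bc}.

\begin{lem}\label{one}
Let $\alpha\in A_N^2$ and $\beta=\alpha\sigma$. Then $g^\alpha_1|_1\sigma_j^\eta=g_1^\beta+C_j^\eta(\beta)+o(1)$, where the constants $C^\eta_j(\beta)=O(\log j)$ satisfy
\[ C_j^+(\beta)-C_j^-(\beta)=\begin{cases}\zeta_1^{\beta''}+\zeta_1^{-\beta''}+2\log(Nj/2\pi)&(\beta'=0),\\ -2\log|1-e(\beta')|&(\beta'\ne0).\end{cases} \]
\end{lem}

\begin{proof}
Let $\eta=+$ and $w=c\tau+d_j$, so that $\im w<0$ and $\re w\to\infty$. For $p\in\alpha+\Z^2$, write $p\sigma_j^+=(m,n)$, $\nu=m/|c|$ and $z=\nu d_j+n$. The first coordinate of $p$ is $|c|z$, and $p\binom{\sigma_j^+\tau}{1}=z/w-\nu$. The pairs $(z,\nu)$ form $|c|$ cosets $(z_0,\nu_0)+\Z^2$, one for each $\nu_0\in\Q/\Z$ with $|c|\nu_0=\beta'$. Here $z_0=\nu_0d+\beta''$ does not depend on $j$. Hence
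\[ g_1^\alpha|_1\sigma_j^+=\sum_{\nu_0}S(\nu_0),\qquad S(\nu_0)=\frac1w\sum_{z\in z_0+\Z,\ z>0}\Phi(z/w-\nu_0). \]

The function $\Psi(z)=w^{-1}\Phi(z/w-\nu_0)\Phi(z_0-z)$ decays exponentially in the right half-plane, away from its poles. The first factor provides the decay in the first quadrant, and the second in the fourth. Its poles are at $z\in z_0+\Z$ and at $z=\nu w$ with $\nu\in\nu_0+\Z$. At the latter the residue is $\Phi(z_0-\nu w)=\Phi(|c|\nu\tau+\beta'')$. For a fixed small $\epsilon>0$ and large $j$, the residue theorem gives
\[ S(\nu_0)=\sum_{\nu\in\nu_0+\Z,\ \nu>0}\Phi(|c|\nu\tau+\beta'')+I(\nu_0),\qquad I(\nu_0)=\frac1{2\pi i}\int_{\epsilon-i\infty}^{\epsilon+i\infty}\Psi(z)\,dz. \]
The first terms add up to $g_1^\beta$.

Let $\Theta(z)$ be $\Phi(z_0-z)-2\pi i$ for $\im z>0$ and $\Phi(z_0-z)$ for $\im z<0$. It decays exponentially on vertical lines. Since $\Phi(z)$ is the derivative of $\log(1-e(z))$,
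\[ I(\nu_0)=-\log\bigl(1-e(\epsilon/w-\nu_0)\bigr)+\frac1{2\pi i}\int_{\re z=\epsilon}\frac{\Phi(z/w-\nu_0)}{w}\,\Theta(z)\,dz. \]
On this line, $w^{-1}\Phi(z/w-\nu_0)$ is uniformly bounded and tends to $\delta_{\nu_0,0}/z$. Moving the line to $\re z=T\in\epsilon+\Z$ gives
\[ \frac1{2\pi i}\int_{\re z=\epsilon}\Theta(z)\frac{dz}z=\sum_{z\in z_0+\Z,\ 0<z<T}\frac1z-\log\frac T\epsilon+O(1/T), \]
so this integral equals $\zeta_1^{z_0}+\log\epsilon$. Therefore
\[ I(0)=\zeta_1^{\beta''}+\log\frac{d_j}{2\pi}+\frac{\pi i}2+o(1),\qquad I(\nu_0)=-\log(1-e(-\nu_0))+o(1)\quad(\nu_0\ne0). \]
Summing over $\nu_0$, we find that we may take
\[ C_j^+(\beta)=\zeta_1^{\beta''}+\log\frac{Nj}{2\pi}+\frac{\pi i}2\quad(\beta'=0),\qquad C_j^+(\beta)=-\log(1-e(-\beta'))\quad(\beta'\ne0). \]
Finally $\overline{g_1^\alpha(-\bar\tau)}=-g_1^{(\alpha',-\alpha'')}(\tau)$, and the reflection $\tau\mapsto-\bar\tau$ changes the signs of the off-diagonal entries of $\sigma$. This gives the case $\eta=-$, with $C_j^-(\beta)=-\overline{C_j^+(\beta',-\beta'')}$.
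\end{proof}

From now on $(c,d)$ is the bottom row of the class modulo $N$, so that $(0,a)\sigma=(ac,ad)$. For $x=(a,X)$ put $\tilde g(x)=g((ac,ad),X)$ and
\[ H_j(x)=\begin{cases}\zeta(ad,X)+\zeta(-ad,-X)+2\log(Nj/2\pi)&(ac=0),\\ -2\log|1-e(ac)|&(ac\ne0).\end{cases} \]
The series $H_j$ is even.

\begin{lem}\label{span}
1) For a fixed class, the functions $1$ and $\tilde g^a_h$ $(a\in A_N,\ h\ge1)$ are linearly independent.

2) Let $p\ge1$. As $j$ and the class vary, the components of weight $p$ of the $H_j$ span all even series of weight $p$.
\end{lem}

\begin{proof}
1) Suppose that $\sum_{h\le h_0}\sum_au_h(a)\tilde g^a_h$ is constant, with $u_{h_0}\ne0$. Apply $|_{h_0}\sigma_j^+$ for the inverse class. By Lemmas~\ref{limit} and \ref{one}, the terms with $h<h_0$ tend to $0$, and $\sum_au_{h_0}(a)g^a_{h_0}$ is a limit of constants. This contradicts \eqref{indep}.

2) Let $u$ be a function on $A_N$ with $u(-a)=(-1)^{p-1}u(a)$ that is orthogonal to all these components. We show by induction on $M\mid N$ that $u$ vanishes on $A_M$. By the induction hypothesis, $u|_{A_M}$ is supported on the elements of order $M$. Take $c=M$, and let $d$ run over the units modulo $N$.

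If $p\ge2$, we obtain $\sum_{a\in A_M}u(a)\zeta_p^{ad}=0$, and Lemma~\ref{det} applies. If $p=1$, the coefficient of $\log j$ gives $\sum_{a\in A_M}u(a)=0$. Also $\sum_{a\in A_M}u(a)\zeta_1^{ad}$ is independent of $d$, because the terms with $ac\ne0$ are. For each non-trivial character $\psi$ modulo $M$ we have $\sum_{d\bmod M}\psi(d)\zeta_1^{d/M}=ML(1,\psi)\ne0$. So $u|_{A_M}$ is orthogonal to every character modulo $M$, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
The spaces $\DZ_k(N)$ and $\PP$ are the direct sums of their pure parts. We may therefore replace $N$ by a multiple and assume that $\rho(\xi)$ is invariant under $\Gamma(N)$. Fix a class and put $\partial_jF=F|_k\sigma_j^+-F|_k\sigma_j^-$. Then $\partial_j\rho(\xi)=0$.

We claim that every $\xi\in\DZ_k(N)$ satisfies
\begin{equation}\label{jump}
\partial_j\rho(\xi)=\bigl\langle\xi,(\tilde g(x)H_j(y))^\sharp\bigr\rangle+c_j+o(1),
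\end{equation}
where we take the part of weight $k$, and $c_j$ does not depend on $\tau$. It suffices to check this on the generators in Theorem~\ref{formal}\,2).

For $Z_k^a$, Lemma~\ref{limit} shows that $\partial_jG_k^a$ tends to the constant $(H_j)^a_k$. For $Z^{a,b}_{r,s}$ with $r,s\ge2$, use Lemma~\ref{limit}, Proposition~\ref{fourier} and \eqref{sharp}. The correction term for $r=2$ has the same limit for both signs, by the formula
\[ F'|_{h+2}\sigma=(F|_h\sigma)'+\frac{hc}{c\tau+d}\,F|_h\sigma\qquad\text{for }\sigma=\begin{pmatrix}*&*\\c&d\end{pmatrix}\in\SL(\Z). \]
Finally $\rho(P^{a,b}_{1,k-1})=G_1^aG^b_{k-1}$. Since $k-1\ge3$, the error $O(1/j)$ in Lemma~\ref{limit} absorbs the logarithm in Lemma~\ref{one}. Hence
\[ \partial_j(G_1^aG^b_{k-1})=\tilde g_1^a\,(H_j)^b_{k-1}+(H_j)^a_1\,\tilde g^b_{k-1}+c_j+o(1). \]
This agrees with $P_{K^\sharp}=K(x,y)+K(y,x)$, and the claim follows.

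Now return to the given $\xi$. By \eqref{jump} and Lemma~\ref{span}\,1), the number $\langle\xi,(f(x)H_j(y))^\sharp\rangle$ tends to $0$ for every homogeneous $f(x)$ with complex coefficients. It is a polynomial in $\log j$, so it is zero. By Lemma~\ref{span}\,2), $\langle\xi,K^\sharp\rangle=0$ for every $K$ that is even in $y$. Theorem~\ref{formal}\,3) gives $\xi\in\PP+\ZZ$.

After subtracting an element of $\PP$, we may assume $\xi=\sum u(a)Z_k^a$ with $u(-a)=(-1)^{k-1}u(a)$. Then $\partial_j\rho(\xi)=0$ gives $\sum u(a)(H_j)^a_k=0$ for every class. So $u=0$ by Lemma~\ref{span}\,2).
\end{proof}

\section{The multiple Eisenstein series of higher depth}

In this section we use the lattice sums \eqref{lattice} themselves, without correction terms. A \emph{word} is a sequence $w=(k_1,\dots,k_l)$ with $l\ge0$ and all $k_i\ge2$. Its depth is $l$ and its weight is $\sum k_i$. We write $\GG^\beta_{w;\eta}$ when all superscripts equal $\beta$, and extend this linearly in $w$. The series $\GG^{1/2}_w$ are the analogues of $G^{\mathbf{oo}}_{r,s}$ in higher depth.

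We call a word \emph{good} if it consists of at most two arbitrary letters followed by any number of blocks. Here a block is either one odd letter or a pair $(r,s)$ of even letters with $r>s$.

\begin{thm}\label{higher}
1) Let $k\ge7$. The modular forms of weight $k$ on congruence subgroups that lie in the span of all $\GG^{a_1,\dots,a_l}_{k_1,\dots,k_l}$ of weight $k$, with $a_i\in A_N$ and $l$ arbitrary, are exactly the elements of $S_k(\Gamma_1(N))\oplus\EE_k(N)$.

2) If $a\in\Q/\Z$ and $2a\ne0$, all the series $\GG^a_w$ are linearly independent over $\C$.

3) The series $\GG_w^{1/2}$ with $w$ good are linearly independent over $\C$.

4) Let $n\ge3$, and let $p_3(n)$ be the number of partitions of $n$ into at most three parts. The series $\GG^{1/2}_w$ of weight $2n$ and depth at most $3$ with all letters even span a space of dimension $\binom{n+1}2+1-p_3(n)$.
\end{thm}

\begin{proof}
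Group the points in \eqref{lattice} that have the same $m$. The group with $m=0$ contributes a constant. Each other group contributes a periodic function of $m\tau$ that tends to $0$ at $i\infty$, and hence does so exponentially.

1) Let $F$ be a modular form in the span. Apply Lemma~\ref{limit} with a multiple of $N$ divisible by the level of $F$. It shows that $F|_k\sigma$ is the same combination of series, with $a_i$ replaced by $(a_ic,a_id)$. So $F$ is invariant under $\Gamma_1(N)$. A series whose superscripts generate $A_M$ contributes to $F[c,d]$ only if $M\mid c$, and then it contributes a function of $d\bmod M$. Hence $F[c,d]$ is even in $c$ and has parity $(-1)^k$ in $d$. By Lemma~\ref{det}, $F$ has the same constant terms as an element of $\EE_k(N)$. The opposite inclusion follows from the corollary to Theorem~\ref{main}.

For the other parts, fix $a\ne0$ and let $I$ be the kernel of $\xi\mapsto\GG^a_\xi$. If we transform a relation in its highest weight as in Lemma~\ref{limit}, the terms of lower weight tend to $0$. So $I$ is graded by weight, as in \cite{bk}. The same lemma shows that, for every $\beta\in(0,a)\SL(\Z)$, the space $I$ is the kernel of $\xi\mapsto\GG^\beta_{\xi;+}$, and $\GG^\beta_{\xi;-}=0$ for $\xi\in I$. Let $I_l$ be the space of the depth $l$ parts of the elements of $I$ of depth at most $l$. Clearly $I_0=I_1=0$.

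We define two kinds of operators on words. Let $U_p$ delete the last letter if it is $p$, and give $0$ otherwise. For odd $p\ge3$, let $D_p$ act on a pair $(r,s)$ as follows. Put $h=r+s-p$. If $h\ge2$, replace the pair by the letter $h$, and multiply by the coefficient of $X^{r-1}Y^{s-1}$ in $(X-Y)^{p-1}(Y^{h-1}-X^{h-1})$. If $h<2$, the result is $0$. On a general word, $D_p$ is the sum of these operations over all adjacent pairs.

A sum $\sum_{n_1>\dots>n_e}\prod(z+n_i)^{-k_i}$ over integers is periodic, has poles only on $\Z$, and tends to $0$ at $\pm i\infty$. So it is a linear combination of the functions $\sum_n(z+n)^{-h}$ with $h\ge2$; this is Bouillot's reduction \cite{bo}. Thus $\GG^\beta_{w;\eta}$ is the part of \eqref{lattice} with $m_1>\dots>m_l>0$, plus a combination of such parts for shorter words. Words of depth $l-1$ arise when only the last point has $m=0$, or when exactly one adjacent pair shares its value of $m$. By Proposition~\ref{fourier},
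\begin{equation}\label{der}
\GG^\beta_{w;+}-\GG^\beta_{w;-}\equiv\delta_{\beta',0}\sum_{p\ge2}\bigl(\zeta_p^{\beta''}-(-1)^p\zeta_p^{-\beta''}\bigr)\GG^\beta_{U_pw}+2\sum_{p\ge3\ {\rm odd}}\zeta_p^0\,\GG^\beta_{D_pw}
\end{equation}
modulo series $\GG^\beta$ of depth at most $l-2$.

Take first $\beta=(a,0)$ and then $\beta=(0,a)$, and separate the weights. We find that $D_p$ and $U_p$ map $I_l$ to $I_{l-1}$ for odd $p$. If $2a\ne0$, the same holds for $U_p$ with even $p$, because then $\zeta_p^a\ne\zeta_p^{-a}$ by the monotonicity of the Hurwitz zeta function. In that case $I_l=0$ by induction on $l$, which proves 2).

From now on $a=1/2$. We need the following lemma.

\begin{lem}\label{sym}
A homogeneous combination $\xi=\sum c_{r,s}(r,s)$ that is killed by all $D_p$ is symmetric.
\end{lem}

\begin{proof}
Consider the linear form $\ell:X^{r-1}Y^{s-1}\mapsto c_{r,s}-c_{s,r}$, where $c_{r,s}=0$ if $r=1$ or $s=1$. It kills $(X-Y)^{p-1}Y^{h-1}$ for all odd $p\ge1$ and all $h\ge1$. These polynomials span the invariants of $(X,Y)\mapsto(2Y-X,Y)$. So $\ell$ changes sign under this reflection, as it does under $(X,Y)\mapsto(Y,X)$. The product of the two reflections is a non-trivial unipotent map fixing $(1,1)$. A linear form invariant under it is a multiple of evaluation at $(1,1)$. This evaluation is symmetric, so $\ell=0$.
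\end{proof}

3) We first show $I_2=0$. An element of $I_2$ is symmetric by Lemma~\ref{sym}, and it is killed by $U_p$ for odd $p$. So all its letters are even. Write $\GG_r=\GG^{1/2}_r$. Since $\GG_r\GG_s=\GG_{r,s}+\GG_{s,r}+\GG_{r+s}$, the relation is one among $\GG_k$ and the products $\GG_r\GG_s$ with $r,s$ even and $r+s=k$. The quasimodular form $\GG_2$ is transcendental over the modular forms, so only $r,s\ge4$ occur.

By \cite[Theorems 1, 3 and 5]{kt}, the $G^{\mathbf{oo}}_{r,k-r}$ with $r=2,4,\dots,k-2$ are independent over $\Q$, and their sum is $\frac14(4\pi i)^{-k}\GG_k$. Hence $\GG_k$ and the $\GG_r\GG_s$ with even $4\le r\le s$ are independent over $\Q$. Their Fourier coefficients lie in $\pi^k\Q$, so they are independent over $\C$. Thus $I_2=0$.

Now let $l$ be minimal such that some $\xi\ne0$ in $I_l$ is a combination of good words. Then $l\ge3$, so each of these words is a good word followed by a block. If one of them ends in an odd letter $p$, then $U_p\xi$ contradicts minimality.

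Otherwise $\xi=\sum_uu\,\xi_u$, where the $u$ are distinct good words and each $\xi_u\ne0$ is a combination of even pairs $(r,s)$ with $r>s$. For odd $h$, only the action of $D_p$ on the last pair contributes to $U_hD_p\xi$. The $\xi_u$ are not symmetric, so Lemma~\ref{sym} gives odd $p$ and $h$ with $U_hD_p\xi\ne0$. This is a combination of the words $u$ that lies in $I_{l-2}$, again a contradiction.

4) Let $\xi\in I$ have depth at most $3$ and only even letters, and let $\xi_3$ be its part of depth $3$. Then $D_p\xi_3\in I_2=0$. The two adjacent pairs produce words with the odd letter in different places, so their contributions vanish separately. By Lemma~\ref{sym}, $\xi_3$ is symmetric in all three letters.

Hence there is a cubic form in $\GG_2,\GG_4,\dots$ whose expansion $\xi'$ into words, obtained by multiplying out the sums, has depth $3$ part $\xi_3$. For $\beta=(1/2,0)$ we have $\GG^\beta_{h;+}=\GG^\beta_{h;-}$. So the left side of \eqref{der} vanishes for $\xi'$, and therefore for $\xi-\xi'$. As $I_1=0$, the depth $2$ part of $\xi-\xi'$ is killed by all $D_p$, and it is symmetric too. Thus the relations in question are exactly the expansions of the polynomial identities of degree at most $3$ among $\GG_2,\GG_4,\dots$.

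In weight $2n$ there are $\binom n2+1$ words and $p_3(n)$ monomials, and the expansions of the monomials are independent as combinations of words. For even $h\ge4$, the monomials of weight $h$ in $\GG_4,\GG_6,\dots$ are forms on $\Gamma_0(2)$ that vanish at the cusp $0$. This space of forms has dimension $[h/4]$, and by 3) it is spanned by the $[h/4]$ monomials of degree at most $2$. Sorting by powers of $\GG_2$, we see that the monomials of degree at most $3$ and weight $2n$ span a space of functions of dimension $[n/2]+[(n-1)/2]+1=n$. So there are exactly $p_3(n)-n$ independent relations, which proves 4).
\end{proof}

\noindent{\bf Remark.} In the definition of a good word, one cannot allow three arbitrary letters. By 4) there is a relation of depth three in weight $12$, which comes from the linear dependence of $\GG_4^3$, $\GG_4\GG_8$, $\GG_6^2$ and $\GG_{12}$.

\end{document}
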